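\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\DKL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Rates in the Conditional Central Limit Theorem\\ for Gaussian Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far from Gaussian a typical $k$-dimensional Gaussian projection of a random vector can be. Reeves bounded the expected squared Wasserstein distance in terms of three parameters of the vector. We find the best possible bound in these parameters, up to a universal constant and for every $k$. Its dependence on the effective rank $d$ of the vector is $(\log\log d)/d$ for $k=1$, $(\log d)^2/d$ for $k=2$, and $k\,d^{-2/k}$ for $k\ge3$, in place of $k\,d^{-2/(k+4)}$. For vectors of constant norm and small mean, we also find the exact leading constant as $k\to\infty$, and the worst-case relative entropy of noisy projections up to a universal factor. The proofs combine a soft-covering inequality for correlated Gaussian codewords with transport across a sequence of noise levels. Consequences for compressed sensing and for vectors with limited independence are given.
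\end{abstract}

\section{Introduction}

Most low-dimensional projections of a high-dimensional random vector look Gaussian as soon as the norm of the vector is concentrated and two independent copies are nearly orthogonal. This principle goes back to Sudakov~\cite{sudakov} and to Diaconis and Freedman~\cite{df}, and the two conditions are also necessary~\cite{dz}. Meckes~\cite{meckes} showed that, under natural quantitative versions of these conditions in $\reals^n$, the number of projections can be as large as about $2\log n/\log\log n$.

The work closest to this paper is that of Reeves~\cite{reeves}, whose setting we adopt. An $n$-dimensional random vector $X$ is observed through
\begin{align*}
Z=\Theta X,\qquad Y=Z+\sqrt t\,N,
\end{align*}
where $\Theta$ is a $k\times n$ Gaussian matrix, $N\sim\normal(0,I_k)$, and $X,\Theta,N$ are independent. Under the conditions used by Meckes, Reeves proved that the expected squared Wasserstein distance between $P_{Z|\Theta}$ and its Gaussian approximation $G_Z$ is $O(n^{-1/4}+k\,n^{-2/(k+4)})$. This recovers the range of $k$ in which convergence holds, but it leaves the rate undetermined.

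Our main results are matching upper and lower bounds. Under the same conditions, for instance, they give
\begin{align*}
\E\,W_2^2(P_{Z|\Theta},G_Z)=O\big(k\,n^{-2/\max(k,4)}\big),
\end{align*}
and this order is attained for every pair $(k,n)$. Apart from the effects of the mean and of the norm, the worst vectors are, up to a constant factor, those distributed uniformly on an orthonormal set. For these, $P_{Z|\Theta}$ is the empirical distribution of a Gaussian sample.

The proof has three steps. First, a Hermite expansion shows that linear statistics of $P_{Z|\Theta}$ fluctuate no more than those of such an empirical distribution, apart from an explicit correction. Second, we apply this comparison to the channel density truncated at a variable level and integrate over the level, which gives a sharp bound on the relative entropy of $Y$. Third, we pass to Wasserstein distance by doubling the noise power repeatedly. A step taken at noise power $t$ costs only about $t$ times the relative entropy. A single use of Talagrand's inequality, as in~\cite{reeves}, misses this factor. The cases $k\le2$ need a separate spectral argument to obtain the right logarithms.

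\subsection{Statement of Main Results}

We write $W_2^2(P,Q)$ for the minimum of $\E\|Z-Z'\|^2$ over couplings of $Z\sim P$ and $Z'\sim Q$, and $\DKL PQ$ for relative entropy.

\begin{assumption}[Gaussian Matrix]
The entries of $\Theta$ are independent $\normal(0,1/n)$ variables.
\end{assumption}

\begin{assumption}[Finite Power]
The number $\gamma=\frac1n\E\|X\|^2$ is positive and finite.
\end{assumption}

Both assumptions are in force throughout. Let $G_Z=\normal(0,\gamma I_k)$, $G_Y=\normal(0,(\gamma+t)I_k)$, and $s=\gamma/t$. The quantities to be bounded are
\begin{align*}
\cW(X)=\frac1\gamma\,\E\,W_2^2(P_{Z|\Theta},G_Z),\qquad
\cD(X,s)=\E\,\DKL{P_{Y|\Theta}}{G_Y}.
\end{align*}
Neither changes when $X$ is rescaled.

\begin{definition}
Let $X_1,X_2$ be independent copies of $X$. The parameters of~\cite{reeves} are
\begin{align*}
\alpha(X)=\tfrac1n\E\big|\|X\|^2-n\gamma\big|,\qquad
\beta_j(X)=\tfrac1n\big(\E|\langle X_1,X_2\rangle|^j\big)^{1/j},
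\end{align*}
with $j\in\{1,2\}$; we allow any $j\ge1$. With $\Sigma=\E[XX^T]$, we also set
\begin{align*}
\delta(X)=\E\Big(\frac{\|X\|}{\sqrt{n\gamma}}-1\Big)^2,\qquad
m(X)=\frac{\|\E X\|^2}{n\gamma},\qquad
d(X)=\frac{\gamma^2}{\beta_2^2(X)}=\frac{(\tr\Sigma)^2}{\tr(\Sigma^2)}.
\end{align*}
\end{definition}

The effective rank $d(X)$ lies in $[1,n]$. Since $(x-1)^2\le|x^2-1|$ for $x\ge0$ and $\|\E X\|^2=\E\langle X_1,X_2\rangle$,
\begin{align}
\delta(X)\le\alpha(X)/\gamma,\qquad m(X)\le\beta_1(X)/\gamma\le\beta_2(X)/\gamma.\label{eq:params}
\end{align}

\begin{definition}
For real $d\ge1$, let
\begin{align*}
\psi_1(d)=\frac{\log\log(16d)}{d},\qquad
\psi_2(d)=\frac{\log^2(8d)}{d},\qquad
\psi_k(d)=2k\Big(1-\sqrt{1-d^{-2/k}}\Big)\quad(k\ge3).
\end{align*}
With $\cC(s)=\frac12\log(1+s)$ and independent $N_1,N_2\sim\normal(0,I_k)$, let
\begin{align*}
J_k(s,d)=\E\log\Big(1+\frac{e^{\imath}}{d}\Big),\qquad
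\imath=k\,\cC(s)+\sqrt{\frac{s}{1+s}}\,\langle N_1,N_2\rangle.
\end{align*}
\end{definition}

Each $\psi_k$ is decreasing, and $k\,d^{-2/k}\le\psi_k(d)\le2k\,d^{-2/k}$ for $k\ge3$. For $\lambda\in(0,1]$, the inequality $\log(1+x)\le x^\lambda/\lambda$ and a Gaussian integral give
\begin{align}
J_k(s,d)\le\frac1\lambda\bigg(\frac{(1+s)^{k/2}}{d}\bigg)^{\lambda}\Big(1-\frac{\lambda^2s}{1+s}\Big)^{-k/2}.\label{eq:J}
\end{align}

\begin{theorem}\label{thm:W}
There is a universal constant $C$ such that, for all $k$, $n$ and $X$,
\begin{align}
\cW(X)\le C\big[k\,\delta(X)+k\,m(X)+\psi_k(d(X))\big].\label{eq:W}
\end{align}
For $k\ge3$, more precisely,
\begin{align*}
\sqrt{\cW(X)}\le\big(1+Ck^{-1/4}\big)\sqrt{\psi_k(d(X))}+C\sqrt{k\,(\delta(X)+m(X))}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:D}
For all $s>0$ and $\eps\in(0,1]$,
\begin{align*}
\cD(X,s)\le\frac k2\log\Big(1+\frac{10\,s\,\delta(X)}{\eps}\Big)+16k\big(\delta(X)+m(X)\big)+100\,J_k\big((1+\eps)s,d(X)\big).
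\end{align*}
\end{theorem}

The next result describes the sense in which these bounds are optimal. Let $\cS_d$ be the class of random vectors, of any dimension, with $\delta(X)=0$, $m(X)\le1/d$ and $d(X)\ge d$.

\begin{theorem}\label{thm:opt}
Let $d$ be a positive integer. The following hold with a universal constant $C$.
\begin{enumerate}
\item[(a)] Let $k\ge1$, $a\in[0,1]$ and $b\in[1/d,1/\sqrt d]$. Then
\begin{align*}
C^{-1}\big[ka+kb+\psi_k(d)\big]\le\sup\cW(X)\le C\big[ka+kb+\psi_k(d)\big],
\end{align*}
where the supremum is over all $n$ and all $X$ with $\alpha(X)\le a\gamma$, $\beta_1(X)\le b\gamma$ and $\beta_2(X)\le\gamma/\sqrt d$.
\item[(b)] If $k\ge3$, then $\psi_k(d)\le\sup_{X\in\cS_d}\cW(X)\le(1+Ck^{-1/4})\,\psi_k(d)$.
\item[(c)] If $k\,\cC(s)\ge\log2$, then $\frac1{32}J_k(s,d)\le\sup_{X\in\cS_d}\cD(X,s)\le4J_k(s,d)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:n}
Let $K\ge1$. If $\alpha(X)$ and $\beta_2(X)$ are at most $K\gamma/\sqrt n$, then
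\begin{align*}
\cW(X)\le C_K\,k\,n^{-2/\max(k,4)}.
\end{align*}
For every $(k,n)$, this is attained up to a factor depending only on $K$.
\end{cor}
\begin{proof}
Apply \eqref{eq:W} and \eqref{eq:params} with $d(X)\ge\max(1,n/K^2)$. For sharpness, use the examples of Appendix~\ref{app:lower}: the first with $d=n$ if $k\ge4$, and the third with $a=n^{-1/2}$ otherwise.
\end{proof}

Theorem~\ref{thm:D} is proved in Section~\ref{sec:D}, Theorem~\ref{thm:W} in Section~\ref{sec:W}, and Theorem~\ref{thm:opt} in Appendix~\ref{app:lower}.

\subsection{Relation to Prior Work}

In our notation, \cite[Theorem~1]{reeves} states that
\begin{align*}
\cW(X)\le C\big[k\,\alpha(X)/\gamma+k^{3/4}(\beta_1(X)/\gamma)^{1/2}+k\,d(X)^{-2/(k+4)}\big].
\end{align*}
To our knowledge, this has remained the best bound for general $X$ and $k$. It follows from \eqref{eq:W} and \eqref{eq:params}, up to the value of $C$. For $k\ge3$ its last term is too large by a factor of order $d^{8/(k(k+4))}$. This factor is bounded once $k^2\ge\log d$, and in that range the gain in this term is the sharp constant.

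For fixed $k$ and $s$, the entropy bound \cite[Theorem~2]{reeves} has order $\alpha/\gamma+(\beta_1/\gamma)^{1/2}+d^{-1/2}$, whereas Theorem~\ref{thm:D} has order $\delta+m+d^{-1}$. For fixed $s$ and growing $k$, the earlier bound requires $\log d>k\,\cC(2s)$ in order to be small. By \eqref{eq:J}, $J_k(s,d)$ decays exponentially as soon as $\frac1k\log d$ exceeds $\cC(s)$ by a fixed amount. We do not claim that the terms in $\delta$ and $m$ in Theorem~\ref{thm:D} are optimal, or that they improve on~\cite{reeves} for all $(k,s)$.

The rates $\psi_k$ were known in one special case. If $G^{(d)}$ is the empirical distribution of $d$ independent samples from $G=\normal(0,I_k)$, then for fixed $k$ and $d\to\infty$,
\begin{align}
\E\,W_2^2(G^{(d)},G)\asymp\psi_k(d).\label{eq:matching}
\end{align}
This is due to Bobkov and Ledoux \cite[Corollary~6.14]{bl} for $k=1$, to Ledoux~\cite{ledoux} (upper bound) and Talagrand~\cite{tal18} (lower bound) for $k=2$, and to Ledoux and Zhu~\cite{lz} for general $k\ge3$. We use \eqref{eq:matching} only for the lower bounds with $k\le2$. Our upper bounds for $k\le2$ adapt the localization and smoothing argument of~\cite{ledoux}, which builds on~\cite{ast}. For $k\ge3$ our argument differs from that of~\cite{lz}, and its constants do not depend on $k$. The expression $2(1-\sqrt{1-e^{-2R}})$ behind $\psi_k$ is familiar from optimal transport between Gaussians under an information constraint~\cite{bwo}.

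Similarly, $J_k$ is the standard soft-covering bound for $d$ independent codewords; see Hayashi~\cite{hayashi}, and Yassaee~\cite{yassaee} for the tightness of such bounds. Truncating the information density is a classical device in that subject~\cite{hv}. What we add is that, up to a constant, the same bound holds for the correlated family $\{\Theta x\}$, with the effective rank in place of the number of codewords.

Other work concerns different hypotheses. For one direction drawn from the unit sphere and isotropic log-concave $X$, the rate is $1/n$ in the $W_1$ distance (Hu~\cite{hu}) and in the Kolmogorov distance (Klartag~\cite{klartag}, sharpening~\cite{bcg}). These results neither imply nor follow from ours. Wee and Tatikonda~\cite{wt} treat vectors whose independent copies are not nearly orthogonal.

\subsection{Some Consequences of the Results}

\emph{Compressed sensing.} As observed in~\cite{reeves}, $I(X;Y|\Theta)=k\,\cC(s)-\cD(X,s)$. For $X\in\cS_d$, Theorem~\ref{thm:Dsphere} below gives $\cD(X,s)\le4J_k(s,d)$ for all $s$. If $k\,\cC(s)\le\log d$, then $J_k(s,d)\le\log2+\E\langle N_1,N_2\rangle_+\le\log2+\sqrt k/2$. Since mutual information is non-decreasing in $s$, it follows that
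\begin{align*}
I(X;Y|\Theta)\ge\min\{k\,\cC(s),\log d\}-2\sqrt k-3\qquad\text{for all }s>0.
\end{align*}
A Gaussian matrix therefore operates near capacity until $\log d$ nats have been acquired. A signal uniform on $d$ orthonormal vectors contains no more than this.

\emph{Orthogonal projections.} For $k\le n$, let $M=\Theta\Theta^T$. The matrix $O=M^{-1/2}\Theta$ is uniform on the Stiefel manifold and independent of $M$, so
\begin{align*}
\tfrac1\gamma\E\|\Theta X-OX\|^2=\E\|M^{1/2}-I_k\|_F^2\le\E\|M-I_k\|_F^2=k(k+1)/n.
\end{align*}
This is at most $C\psi_k(n)$, because $n^{1-2/k}\ge k^{1-2/k}\ge k/3$ for $k\ge3$. Hence \eqref{eq:W} also holds with $O$ in place of $\Theta$, which is the setting of~\cite{meckes}.

\emph{Higher moments.} Theorem~\ref{thm:opt} shows that faster rates require more information about $X$. The method can use the moments $\beta_j$ with $j>2$ for this purpose, and $k$ is then no longer restricted to be logarithmic in $n$.

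\begin{theorem}\label{thm:q}
Let $2\le q\le k\le n$ be integers with $k\ge3$, and let $K\ge1$. If $\delta(X),m(X)\le K^2/n$ and $\beta_j(X)\le K\gamma\sqrt{j/n}$ for $j=2,\dots,q$, then
\begin{align*}
\cW(X)\le CK^2\Big[\frac{k^2}{n}+k\Big(\frac qn\Big)^{q/k}\Big].
\end{align*}
Conversely, $\cW(X)\ge k^2/(12n)$ whenever $\E[XX^T]=\gamma I_n$ and $k\le n$.
\end{theorem}

With $q=k$, every isotropic vector satisfying the hypotheses has $\cW(X)$ of order exactly $k^2/n$. For even $q$, vectors of $q$-wise independent uniform signs satisfy the hypotheses with $K=1$, by Khintchine's inequality. Some of these take at most $2(2n)^{q/2}$ values~\cite{abi}, so by Lemma~\ref{lem:finite} the second term is also needed for each fixed even $q$.

\subsection{Notation}

The letter $C$ stands for a positive universal constant that may differ between occurrences. Logarithms are natural, $x_+=\max(x,0)$, and $h$ is differential entropy. We write $P(f)=\int f\,\dd P$, $G=\normal(0,I_k)$, $A=\sqrt n\,\Theta$ and $V=X/\sqrt{n\gamma}$. Thus $A$ has standard Gaussian entries, $\E\|V\|^2=1$, and $Z=\sqrt\gamma\,AV$. Finally, $\varphi(u)=u\log u-u+1$, so that $\DKL PG=G(\varphi(u))$ when $u=\dd P/\dd G$.

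\section{Bounds on Relative Entropy}\label{sec:D}

\subsection{Comparison of Variances}

We recall some standard facts. Let $(H_\nu)$ be the orthonormal Hermite basis of $L^2(G)$, indexed by multi-indices $\nu$, and let $\hat f(\nu)=G(fH_\nu)$. There are $\binom{k+j-1}{j}$ indices of degree $|\nu|=j$. If $Z_1,Z_2\sim G$ are jointly Gaussian with cross-covariance $\rho I_k$, where $|\rho|\le1$, then
\begin{align}
\E[f(Z_1)f(Z_2)]=\sum_\nu\rho^{|\nu|}\hat f(\nu)^2.\label{eq:hermite}
\end{align}
For $r\in[0,1)$, let $L_r(z,\cdot)$ be the density of $\normal(rz,(1-r^2)I_k)$ with respect to $G$. Mehler's formula gives
\begin{align}
L_r(z,y)=\sum_\nu r^{|\nu|}H_\nu(z)H_\nu(y),\qquad
L_r(z,z)=(1-r^2)^{-k/2}\exp\Big(\frac{r\|z\|^2}{1+r}\Big).\label{eq:mehler}
\end{align}
In particular, $L_r$ is symmetric and has $G$-integral one in each variable.

Let $U$ be a random unit vector independent of $A$, and let $\rho=\langle U_1,U_2\rangle$ be the inner product of two independent copies. Then $\E\rho=m(U)$ and $\E\rho^2=1/d(U)$. Let $\mu$ and $\mu_r$ be the conditional distributions, given $A$, of $AU$ and of $rAU+\sqrt{1-r^2}\,N$. By rescaling,
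\begin{align*}
\cW(U)=\E\,W_2^2(\mu,G),\qquad\cD(U,s)=\E\,\DKL{\mu_r}{G}\quad\text{with }r^2=\frac{s}{1+s}.
\end{align*}
For a free parameter $d\ge1$, define
\begin{align*}
\kappa_j=\Big(\E\rho^j-\frac1d\Big)_+,\qquad
\eta=\eta(U,d)=\sum_{\nu\ne0}\kappa_{|\nu|}=\sum_{j\ge1}\binom{k+j-1}{j}\kappa_j.
\end{align*}
We may assume that $\eta<\infty$, since the bounds below are otherwise trivial. As $|\rho|\le1$, we have $\E\rho^j\le\E\rho^2$ for $j\ge2$, and so
\begin{align}
\eta(U,d)=k\,\big(m(U)-1/d\big)_+\qquad\text{if }d\le d(U).\label{eq:eta}
\end{align}
In particular, $\eta(U,d)=0$ for $U\in\cS_d$.

\begin{lemma}\label{lem:var}
For every $f\in L^2(G)$, we have $\E\,\mu(f)=G(f)$ and
\begin{align*}
\var\mu(f)\le\frac{G(f^2)}{d}+\sum_{\nu\ne0}\kappa_{|\nu|}\,\hat f(\nu)^2.
\end{align*}
\end{lemma}
\begin{proof}
The first claim holds because $AU\sim G$. As in~\cite{reeves}, we use two copies to write $\E[\mu(f)^2]=\E[f(AU_1)f(AU_2)]$. Given $(U_1,U_2)$, the vectors $AU_1,AU_2$ are standard and jointly Gaussian with cross-covariance $\rho I_k$. By \eqref{eq:hermite}, $\var\mu(f)=\sum_{\nu\ne0}\E[\rho^{|\nu|}]\hat f(\nu)^2$. Now use $\E\rho^j\le1/d+\kappa_j$ and Parseval's identity.
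\end{proof}

\subsection{A Soft-Covering Inequality}

To turn variance bounds into entropy bounds, we use the Huber functions
\begin{align}
g_a(x)=\min_{x_1+x_2=x}\Big\{\frac{x_1^2}{2a}+|x_2|\Big\}=
\begin{cases}x^2/(2a),&|x|\le a,\\ |x|-a/2,&|x|>a,\end{cases}\label{eq:huber}
\end{align}
and their mixture $\Phi(x)=\int_1^\infty g_a(x)\,\dd a/a$. By Lemma~\ref{lem:scalar} in Appendix~\ref{app:aux},
\begin{align}
\varphi(u)\le2\,\Phi(u-1),\qquad\Phi(u)\le u\log(1+u)\qquad(u\ge0).\label{eq:scalar}
\end{align}

\begin{theorem}\label{thm:Dsphere}
For every random unit vector $U$ and all $d\ge1$ and $s>0$,
\begin{align*}
\cD(U,s)\le8\log(1+\eta(U,d))+4J_k(s,d).
\end{align*}
\end{theorem}
\begin{proof}
Let $r^2=s/(1+s)$. The density of $\mu_r$ with respect to $G$ is $u(y)=\mu(L_r(\cdot,y))$. Fix $y$ and $a\ge1$, and split $f=L_r(\cdot,y)$ into $f_1=\min(f,ad)$ and $f_2=f-f_1$. Then $u(y)-1=(\mu-G)(f_1)+(\mu-G)(f_2)$. By \eqref{eq:huber} and Lemma~\ref{lem:var},
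\begin{align*}
\E\,g_a(u(y)-1)&\le\frac{\var\mu(f_1)}{2a}+2G(f_2)\\
&\le\frac1{2a}\sum_{\nu\ne0}\kappa_{|\nu|}\hat f_1(\nu)^2+2d\,G\big(g_a(f/d)\big),
\end{align*}
where the second step uses the identity $d\,g_a(f/d)=f_1^2/(2ad)+f_2$.

Since $0\le f_1\le f$ and $G(f)=1$, the Cauchy--Schwarz inequality gives $\hat f_1(\nu)^2\le G(fH_\nu^2)$. The $G$-integral of this bound over $y$ equals one. We also have $\E\,g_a(u(y)-1)\le\E|u(y)-1|\le2$. Therefore
\begin{align*}
\int\E\,g_a(u-1)\,\dd G\le\min\Big\{2,\frac{\eta}{2a}\Big\}+2d\iint g_a(L_r/d)\,\dd G\,\dd G.
\end{align*}
The minimum is at most $4\eta/(a+\eta)$, whose integral against $\dd a/a$ over $[1,\infty)$ is $4\log(1+\eta)$. Integrating in $a$ and applying both parts of \eqref{eq:scalar}, we obtain
\begin{align*}
\cD(U,s)\le8\log(1+\eta)+4\iint L_r\log(1+L_r/d)\,\dd G\,\dd G.
\end{align*}

It remains to identify the last integral. The measure $L_r\,\dd G\,\dd G$ is the law of $(Z_0,Y_0)$, where $Z_0\sim G$ and $Y_0=rZ_0+\sqrt{1-r^2}\,N$. Moreover,
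\begin{align}
\log L_r(Z_0,Y_0)=k\,\cC(s)+\tfrac12\langle Y_0-N,Y_0+N\rangle.\label{eq:density}
\end{align}
The vectors $Y_0\mp N$ are independent Gaussians with covariances $2(1\mp\sqrt{1-r^2})I_k$. Thus \eqref{eq:density} has the law of $\imath$, and the integral equals $J_k(s,d)$.
\end{proof}

\subsection{Reduction to the Sphere and Proof of Theorem~\ref{thm:D}}

Normalizing $X$ can destroy its effective rank if the short vectors all point the same way. We avoid this by sending those vectors into new coordinates. Appending zeros to $V$, and independent Gaussian columns to $A$, does not change the conditional law of $AV$.

\begin{lemma}\label{lem:sphere}
Let $q\ge2$ be an integer. After zeros are appended to $V$, there is a random unit vector $U$, coupled with $V$, such that
\begin{align*}
\E\|U-V\|^2\le5\delta(X),\qquad m(U)\le2\big(m(X)+\delta(X)\big),\qquad
\E|\rho|^j\le\big(5\beta_j(X)/\gamma\big)^j\quad(2\le j\le q).
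\end{align*}
\end{lemma}
\begin{proof}
Append $n'\ge n^{q/2}$ coordinates. Let $\xi$ be independent of $V$ and uniform on the $2n'$ signed basis vectors of these coordinates. With $S=\|V\|$, put $U=V/S$ if $S\ge1/2$ and $U=\xi$ otherwise.

In the first case $\|U-V\|^2=(1-S)^2$, and in the second $\|U-V\|^2=1+S^2\le5(1-S)^2$. This gives the first claim. Since $\E\xi=0$, and $S\le1-S$ in the second case, $\|\E U-\E V\|\le\E|1-S|\le\sqrt{\delta(X)}$. This gives the second claim.

Now take two independent copies. If both are in the first case, then $|\rho|\le4|\langle V_1,V_2\rangle|$. If exactly one is, then $\rho=0$. If neither is, then $\rho\ne0$ with probability $1/n'$. Hence $\E|\rho|^j\le(4\beta_j(X)/\gamma)^j+1/n'$, and the third claim follows from $\beta_j(X)/\gamma\ge n^{-1/2}$.
\end{proof}

Take $q=2$, let $(U,V)$ be independent of $A$, and set $d'=\max(1,d(X)/25)$. Then $d'\le d(U)$, and \eqref{eq:eta} gives
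\begin{align}
\eta(U,d')\le2k\big(m(X)+\delta(X)\big).\label{eq:etaU}
\end{align}

We can now prove Theorem~\ref{thm:D}. The following comparison of entropies is in the spirit of~\cite{pw}. Assume that $\gamma=1$, and let $t'=t/(1+\eps)$ and $\tau=t-t'\ge\eps/(2s)$. With independent standard Gaussian vectors $N_1,N_2$, write
\begin{align*}
Y'=AU+\sqrt{t'}\,N_1,\qquad Y=AV+\sqrt{t'}\,N_1+\sqrt\tau\,N_2.
\end{align*}
We have $\cD(X,s)=\frac k2\log(2\pi e(1+t))-h(Y|A)$, and the analogous identity holds for $Y'$. All entropies here are finite, so the chain rule gives
\begin{align*}
\cD(X,s)-\cD(U,(1+\eps)s)=\frac k2\log\frac{1+t}{1+t'}+h(Y'|Y,A)-h(Y|Y',A).
\end{align*}
Conditioning on everything except $N_2$ shows that $h(Y|Y',A)\ge\frac k2\log(2\pi e\tau)$. By the maximum entropy property of the Gaussian, $h(Y'|Y,A)\le\frac k2\log(2\pi e\sigma^2)$, where
\begin{align*}
\sigma^2=\min_{\theta\in\reals}\frac{\E\|Y'-\theta Y\|^2}{k}
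=\frac{1+t'}{1+t}\min_{\theta\in\reals}\frac{\E\|Y-\theta Y'\|^2}{k}
\le\frac{1+t'}{1+t}\big(\tau+5\delta(X)\big).
\end{align*}
Consequently,
\begin{align*}
\cD(X,s)\le\cD(U,(1+\eps)s)+\frac k2\log\Big(1+\frac{5\delta(X)}{\tau}\Big).
\end{align*}
The theorem follows from Theorem~\ref{thm:Dsphere} with parameter $d'$, from \eqref{eq:etaU}, and from $\log(1+25x)\le25\log(1+x)$.\hfill$\square$

\section{Bounds on Wasserstein Distance}\label{sec:W}

We use three known transportation inequalities.

\begin{lemma}\label{lem:transport}
For every realization of $A$ and all $0<r'<r<1$,
\begin{align}
W_2^2(\mu_r,G)&\le2\,\DKL{\mu_r}{G},\label{eq:T2}\\
W_2^2(\mu_r,\mu_{r'})&\le\log(r/r')\,\DKL{\mu_r}{G}.\label{eq:OV}
\end{align}
Moreover, if $P$ has density $u\in L^2(G)$ with respect to $G$, then
\begin{align}
W_2^2(P,G)\le4\sum_{\nu\ne0}\hat u(\nu)^2/|\nu|.\label{eq:sobolev}
\end{align}
\end{lemma}
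\begin{proof}
Inequality \eqref{eq:T2} is Talagrand's~\cite{tal96}. Inequality \eqref{eq:sobolev} is the bound $W_2(P,G)\le2\|u-1\|_{H^{-1}(G)}$ of~\cite{ledoux} (see also \cite[Section~3]{lz}), written in the Hermite basis. For \eqref{eq:OV}, note that $P_\tau=\mu_{e^{-\tau}}$ is the Ornstein--Uhlenbeck flow started from the compactly supported measure $\mu$. Let $I(\tau)$ be its Fisher information relative to $G$. By Otto and Villani~\cite{ov}, for $0<\tau_1<\tau_2$,
\begin{align*}
W_2(P_{\tau_1},P_{\tau_2})\le\int_{\tau_1}^{\tau_2}\sqrt{I(\tau)}\,\dd\tau,\qquad
\int_{\tau_1}^{\tau_2}I(\tau)\,\dd\tau=\DKL{P_{\tau_1}}{G}-\DKL{P_{\tau_2}}{G}.
\end{align*}
The Cauchy--Schwarz inequality now gives \eqref{eq:OV}.
\end{proof}

\subsection{Bound for Distributions on the Sphere}

\begin{theorem}\label{thm:Wsphere}
Let $U$ be a random unit vector, let $d\ge1$, and put $\Lambda=\log(1+\eta(U,d))$. Then $\cW(U)\le C[\Lambda+\psi_k(d)]$ for all $k$, and for $k\ge3$,
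\begin{align*}
\sqrt{\cW(U)}\le(1+Ck^{-1/4})\sqrt{\psi_k(d)}+C\sqrt\Lambda.
\end{align*}
\end{theorem}

\begin{proof}[Proof for $k\ge3$]
Write $Q_v=\mu_{\sqrt{1-v}}$ for the distribution with noise power $v$, and let $v_j=2^jd^{-2/k}$. Coupling $AU$ with $rAU+\sqrt{1-r^2}\,N$ has expected cost $2k(1-r)$. Thus
\begin{align}
\E\,W_2^2(\mu,Q_{v_0})\le\psi_k(d).\label{eq:first}
\end{align}
If $d=1$, then $Q_{v_0}=G$ and we are done, so assume that $d>1$.

Let $p=\sqrt{k/2}$. Apply Theorem~\ref{thm:Dsphere} and \eqref{eq:J} with $1+s=1/v$ and $\lambda=1/p$. Since $(1-2/k)^{-k/2}\le3^{3/2}$, this gives
\begin{align}
\E\,\DKL{Q_v}{G}\le8\Lambda+21\,p\,(v_0/v)^p\qquad(0<v<1).\label{eq:decay}
\end{align}
Let $\ell\ge0$ be the first index with $v_\ell>1/4$, and note that $v_\ell<1$. For $j<\ell$ we have $\frac12\log\frac{1-v_j}{1-2v_j}\le v_j$. Hence \eqref{eq:OV} and \eqref{eq:T2} give
\begin{align*}
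W_2^2(Q_{v_j},Q_{v_{j+1}})\le v_j\,\DKL{Q_{v_j}}{G}\quad(j<\ell),\qquad
W_2^2(Q_{v_\ell},G)\le8v_\ell\,\DKL{Q_{v_\ell}}{G}.
\end{align*}
By the triangle inequality, Minkowski's inequality, and \eqref{eq:decay},
\begin{align*}
\big(\E\,W_2^2(Q_{v_0},G)\big)^{1/2}
\le\sum_{j=0}^{\ell}\sqrt{8v_j\,(8\Lambda+21\,p\,2^{-jp})}
\le C\sqrt\Lambda+C\sqrt{p\,v_0}\,\sum_{j\ge0}2^{-j(p-1)/2}.
\end{align*}
The series is bounded uniformly in $k$ because $p\ge\sqrt{3/2}$. Also, $p\,v_0\le k^{-1/2}\psi_k(d)$. Combining this with \eqref{eq:first} completes the proof.
\end{proof}

\begin{proof}[Proof for $k\le2$]
The independent coupling gives $\cW(U)\le2k\le4$. We may therefore assume that $d\ge2$ and $\eta\le1$, and it suffices to show that $\cW(U)\le C[\eta+\psi_k(d)]$.

Let $r^2=1-1/d$ and $B=\{z:\|z\|^2\le4\log d\}$. Set $Z'=rAU+\sqrt{1-r^2}\,N$ if $AU\in B$, and $Z'=N$ otherwise. Let $P$ be the conditional law of $Z'$ given $A$. Since $\one_{B^c}(z)\le e^{\|z\|^2/4}/d$, we have $G(B^c)\le C/d$ and
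\begin{align}
\E\,W_2^2(\mu,P)\le2k(1-r)+\int_{B^c}(\|z\|^2+k)\,\dd G\le C/d.\label{eq:local}
\end{align}

The density of $P$ with respect to $G$ is the bounded function $u(y)=\mu(\one_BL_r(\cdot,y))+\mu(B^c)$. Its coefficients are $\hat u(\nu)=r^{|\nu|}\mu(\one_BH_\nu)$ for $\nu\ne0$. By Lemma~\ref{lem:var},
\begin{align*}
\E\big[\mu(\one_BH_\nu)^2\big]\le G(\one_BH_\nu)^2+\sum_{\nu'\ne0}\kappa_{|\nu'|}\,G(\one_BH_{\nu'}H_\nu)^2+\frac{G(\one_BH_\nu^2)}{d}.
\end{align*}
By Parseval's identity, the sums over $\nu\ne0$ of the first two terms are at most $G(B^c)$ and $\eta$, respectively. For the third term we use \eqref{eq:mehler} and the inequality $r^{2j}/j\le4\int_0^{r^2}x^j\,\dd x$, which holds for $j\ge1$ because $r^2\ge1/2$. Then \eqref{eq:sobolev} yields
\begin{align}
\E\,W_2^2(P,G)\le\frac Cd+4\eta+\frac{16\,T}{d},\qquad T=\int_B\int_0^{r^2}L_x(z,z)\,\dd x\,\dd G(z).\label{eq:T}
\end{align}
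Put $w=1-x$. Since $1-x^2\ge w$ and $\frac{x}{1+x}\le\frac12-\frac w4$,
\begin{align*}
T\le\int_B\int_{1/d}^1w^{-k/2}e^{-w\|z\|^2/4}\,\dd w\,\dd z.
\end{align*}
For $k=2$, the inner integral is at most $\log d$ and $B$ has area $4\pi\log d$. For $k=1$, the inner integral is at most $\min(2,2\sqrt\pi/|z|)$, so $T\le C\log\log(16d)$. In both cases $T/d\le C\psi_k(d)$, and the claim follows from \eqref{eq:local} and \eqref{eq:T}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}

Let $U$ be given by Lemma~\ref{lem:sphere}. Since $\E\|AU-AV\|^2=k\,\E\|U-V\|^2$, the triangle and Minkowski inequalities give
\begin{align}
\sqrt{\cW(X)}\le\sqrt{5k\,\delta(X)}+\sqrt{\cW(U)}.\label{eq:triangle}
\end{align}
We bound $\cW(U)$ using Theorem~\ref{thm:Wsphere} with parameter $d'$, together with \eqref{eq:etaU}. It remains to compare $\psi_k(d')$ with $\psi_k(d)$, where $d=d(X)$ and $d/25\le d'\le d$.

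For $k\le2$, the function $x\,\psi_k(x)$ is increasing, so $\psi_k(d')\le25\psi_k(d)$. For $k\ge3$, let $v=d^{-2/k}$, $v'=(d')^{-2/k}$ and $\theta=25^{2/k}$. Then $v\le v'\le\theta v$, and so $\sqrt{1-v}\le\sqrt{1-v'}+\sqrt{\theta-1}$. Hence
\begin{align*}
\frac{\psi_k(d')}{\psi_k(d)}=\frac{v'}{v}\cdot\frac{1+\sqrt{1-v}}{1+\sqrt{1-v'}}\le\theta\big(1+\sqrt{\theta-1}\big)\le1+Ck^{-1/2}.
\end{align*}
Both assertions follow.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:q}}

Take $U$ from Lemma~\ref{lem:sphere} and let $d=\max\{1,(5K\sqrt{q/n})^{-q}\}$. Then $\psi_k(d)\le50K^2k\,(q/n)^{q/k}$. For $j\ge q$ we have $\E\rho^j\le\E|\rho|^q\le1/d$, so $\kappa_j=0$. For $2\le j<q$ we use $\binom{k+j-1}{j}\le(2k)^j/j!$ and $j^j\le e^jj!$. With $x=10Kk\sqrt{e/n}$, this gives
\begin{align*}
\eta\le\frac{4K^2k}{n}+\sum_{j\ge2}\frac{x^j}{\sqrt{j!}}
\le\frac{4K^2k}{n}+x^2\Big(\sum_{i\ge0}2^{-i}\sum_{i\ge0}\frac{(2x^2)^i}{i!}\Big)^{1/2}
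=\frac{4K^2k}{n}+\sqrt2\,x^2e^{x^2}.
\end{align*}
Thus $\log(1+\eta)\le4K^2k/n+3x^2\le CK^2k^2/n$. The upper bound follows from Theorem~\ref{thm:Wsphere} and \eqref{eq:triangle}.

For the converse, let $\gamma=1$, so that $\E[ZZ^T|\Theta]=\Theta\Theta^T$, and let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of this matrix. Comparing the $L^2$ norms of the coordinates in an eigenbasis gives
\begin{align*}
W_2^2(P_{Z|\Theta},G)\ge\sum_i(\sqrt{\lambda_i}-1)^2\ge\sum_i\frac{(\lambda_i-1)^2}{2(\lambda_i+1)}.
\end{align*}
Let $T_j=\E\sum_i(\lambda_i-1)^j$. The matrix $\Theta\Theta^T-I_k$ is an average of $n$ independent copies of the centered matrix $NN^T-I_k$. Hence $T_2=k(k+1)/n$ and $T_3=k(k^2+3k+4)/n^2\le4T_2$. By the Cauchy--Schwarz inequality, $\cW(X)\ge T_2^2/(4T_2+2T_3)\ge T_2/12$.\hfill$\square$

\section{Conclusion}

Once its mean and the fluctuations of its norm are accounted for, a vector of effective rank $d$ has projections at least as close to Gaussian as a Gaussian sample of size $d$, up to a universal constant. This determines the order of the worst-case Wasserstein error for every number of projections, and its leading constant when that number is large. The exact constants for fixed $k$ remain open, as does the optimal dependence of the relative entropy on the fluctuations of the norm.

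\appendices

\section{Analysis of Extremal Distributions}\label{app:lower}

\subsection{Distributions with Finite Support}

The first lemma is a form of the Gaussian rate-distortion converse.

\begin{lemma}\label{lem:finite}
If a random unit vector $U$ takes at most $d$ values, then $\cW(U)\ge2k(1-\sqrt{1-d^{-2/k}})$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Fix $A$ and a coupling of $Z\sim\mu$ with $Z'\sim G$, and let $\hat Z=\E[Z'|Z]$. Then
\begin{align*}
\log d\ge I(Z;Z')\ge h(Z')-h(Z'-\hat Z)\ge\frac k2\log\frac{k}{k-\E\|\hat Z\|^2}.
\end{align*}
With $\sigma_A^2=\int\|z\|^2\,\dd\mu$, it follows that $\E\langle Z,Z'\rangle=\E\langle Z,\hat Z\rangle\le\sigma_A\sqrt{k(1-d^{-2/k})}$. Therefore
\begin{align*}
W_2^2(\mu,G)\ge\sigma_A^2+k-2\sigma_A\sqrt{k(1-d^{-2/k})}.
\end{align*}
Now average over $A$, using $\E\sigma_A^2=k$ and $\E\sigma_A\le\sqrt k$.
\end{proof}

\begin{lemma}\label{lem:Dlower}
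If $U$ is uniform on $d$ orthonormal vectors and $k\,\cC(s)\ge\log2$, then $\cD(U,s)\ge J_k(s,d)/32$.
\end{lemma}
\begin{proof}
At a fixed point $y$, the density of $\mu_r$ with respect to $G$ is $u=\frac1d\sum_{i=1}^dF_i$. Here $F_i=L_r(Z_i,y)$ with independent $Z_i\sim G$, so $\E F_i=1$. Write $F=F_1$ and $1+u=R+(F-1)/d$. The variable $R$ is positive, is independent of $F$, and has mean two. By Lemma~\ref{lem:scalar}, exchangeability, and $\E[(F-1)\log(R/2)]=0$,
\begin{align*}
2\,\E\varphi(u)\ge\E\Big[(F-1)\log\frac{1+u}{2}\Big]=\E\Big[(F-1)\log\Big(1+\frac{F-1}{dR}\Big)\Big].
\end{align*}
The last integrand is non-negative, so we may restrict it to $\{F\ge2\}$, where $F-1\ge F/2$. Jensen's inequality in $R$ and the bound $\log(1+x/4)\ge\frac14\log(1+x)$ then give
\begin{align*}
\E\varphi(u)\ge\tfrac1{16}\,\E\big[F\log(1+F/d)\,\one_{\{F\ge2\}}\big].
\end{align*}
Integrating over $y$ and using \eqref{eq:density}, we find that $\cD(U,s)\ge\frac1{16}\E[\log(1+e^\imath/d)\one_{\{\imath\ge\log2\}}]$. Both factors are non-decreasing in $\imath$, so this expectation is at least $J_k(s,d)\,\mathbb P(\imath\ge\log2)$. The probability is at least $1/2$ because $\imath$ is symmetric about $k\,\cC(s)$.
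\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}

The upper bound in (a) follows from Theorem~\ref{thm:W} and \eqref{eq:params}. Those in (b) and (c) follow from Theorems~\ref{thm:Wsphere} and~\ref{thm:Dsphere}, because $\eta=0$ on $\cS_d$. For the lower bounds we give three examples, one for each term in (a).

\emph{Orthogonal support.} Let $V$ be uniform on $d$ orthonormal vectors. Then $\alpha=0$, $m=\beta_1/\gamma=1/d$ and $\beta_2/\gamma=1/\sqrt d$. This vector is admissible in (a) and belongs to $\cS_d$. Lemmas~\ref{lem:finite} and~\ref{lem:Dlower} give (b) and (c). For $k\le2$, note that $\mu$ is distributed as $G^{(d)}$. Thus $\cW(X)\ge\psi_k(d)/C$, by \eqref{eq:matching} for large $d$ and by Lemma~\ref{lem:finite} for the remaining values.

\emph{Nonzero mean.} Let $V=\sqrt{b/2}\,e_1+\sqrt{1-b/2}\,\xi$, where $\xi$ is uniform on the unit sphere of $e_1^\perp$. Then $\alpha=0$ and $(\beta_2/\gamma)^2\le b^2/4+1/(n-1)$. For large $n$ we have $\beta_1\le\beta_2\le b\gamma\le\gamma/\sqrt d$, so the vector is admissible. Comparing means gives $\cW(X)\ge\E\|A\,\E V\|^2=kb/2$.

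\emph{Rare large norm.} Let $a>0$ and $V=S\xi$, where $\xi$ is uniform on the unit sphere of $\reals^n$ and independent of $S\ge0$. For $M>1$, let $S^2=M$ on an event $E$ of probability $p=a/(2M)$, and let $S^2=(1-a/2)/(1-p)\le1$ otherwise. Then $\E S^2=1$, $\alpha/\gamma=2p(M-1)\le a$, and $\beta_1\le\beta_2=\gamma/\sqrt n$. The vector is thus admissible for $n\ge b^{-2}$. For every $n$ and every $Z'\sim G$ defined jointly with $(A,V)$,
\begin{align*}
\big(\E\|AV-Z'\|^2\big)^{1/2}\ge\big(\E\|AV\|^2\one_E\big)^{1/2}-\big(\E\|Z'\|^2\one_E\big)^{1/2}
\ge\sqrt{ka/2}-\big(p\,k(k+2)\big)^{1/4}.
\end{align*}
Hence $\cW(X)\ge ka/4$ for large $M$.

The supremum in (a) is at least the average of these three lower bounds.\hfill$\square$

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}\label{lem:scalar}
For all $u\ge0$,
\begin{align*}
\frac{u-1}{2}\log\frac{1+u}{2}\le\varphi(u)\le2\,\Phi(u-1),\qquad\Phi(u)\le u\log(1+u).
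\end{align*}
\end{lemma}
\begin{proof}
For the first inequality, write $\varphi(u)=\int_1^u\log x\,\dd x$ and keep only the half of the interval that is farther from $1$.

Direct integration gives $\Phi(x)=x^2/2$ for $|x|\le1$ and $\Phi(x)=x\log x+1/2$ for $x\ge1$. From $\log(1+x)\le x$ we get $\varphi(1+x)\le x^2=2\Phi(x)$ for $|x|\le1$. The inequality $\varphi(1+x)\le2\Phi(x)$ persists for $x\ge1$, since the derivatives satisfy $\log(1+x)\le2(1+\log x)$.

The last inequality follows from $\log(1+u)\ge u/2$ for $u\le1$, and from $u\log(1+1/u)\ge\log2>1/2$ for $u\ge1$.
\end{proof}

\end{document}
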